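\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{clai}[thm]{Claim}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\DeclareMathOperator{\dist}{dist}
\newcommand{\bpr}{\noindent\textbf{Proof}:~}
\newcommand{\epr}{~$\blacksquare$\medskip}

\begin{document}
\title{A dyadic graph whose balls are not asymptotically isoperimetric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of a theorem of Tessera: for each
integer $d\geq2$, there is a graph with uniform polynomial growth of
degree $d$ and unbounded profile in which no family of sets comparable
to balls is asymptotically isoperimetric, and this persists under
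large-scale equivalence. Our graph is defined by one rule on the
$2$-adic valuations of the coordinates in $\N^d$. The proof invokes no
isoperimetric inequality, and it determines the profile, which is
$t^{(d-1)/(2d-1)}$. Finally, we derive from a single counting lemma
Tessera's three companion examples, on bounded profile, on instability
under quasi-isometry and on connected subsets.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Boundary, profile and isoperimetric families}

We use the terminology of \cite{T}. Let $(Y,\dist,\mu)$ be a metric
measure space, and let $B(y,r)$ denote its open balls. For $h>0$, the
$h$-boundary of a subset $A$ is
$$\partial_hA=\{y:\ \dist(y,A)\leq h \text{ and } \dist(y,A^c)\leq h\}.$$
We always assume that $Y$ has the two following properties.
\begin{itemize}
\item $(DV)_{loc}$: for each $r>0$, the ratio
$\mu(B(y,2r))/\mu(B(y,r))$ is bounded independently of $y$.
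\item Uniform $b$-connectedness, for some $b>0$: for each $E$ there is
$E'$ such that any two points $y,y'$ with $\dist(y,y')\leq E$ are joined
inside $B(y,E')$ by a finite chain with steps of length $\leq b$.
\end{itemize}
We fix any $h\geq2b$ and write $\partial A=\partial_hA$.

Graphs are infinite, connected and of bounded degree, and carry the
counting measure $|\cdot|$. For a set $P$ of vertices, $\partial P$ will
rather denote the set of edges with exactly one endpoint in $P$. This
changes nothing, since $|\partial P|$ and $|\partial_hP|$ agree up to
multiplicative constants for each $h\geq1$.

\begin{defn}
Let $\A$ be a family of subsets of $Y$ whose measures are finite and
unbounded. Set
$$I^{\downarrow}_{\A}(t)=\inf\{\mu(\partial A):\ A\in\A,\ \mu(A)\geq t\}.$$
When $\A$ consists of all sets of finite measure, this is the
\emph{profile} $I=I_Y$. Write $u\preceq v$ if $u(t)\leq Cv(Ct)$ for some
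$C$ and all $t>0$. The family $\A$ is {\bf asymptotically isoperimetric}
if $I^{\downarrow}_{\A}\preceq I$. It is {\bf controlled by balls} if
there is $\lambda\geq1$ such that each $A\in\A$ satisfies
$$B(y,r)\subset A\subset B(y',\lambda r)$$
for some $y,y'\in Y$ and $r>0$.
\end{defn}

\subsection{Large-scale equivalence and volume growth}

We only need large-scale equivalences whose source is a graph.

\begin{defn}\label{lse}
A map $f$ from a graph $X$ to $Y$ is a \emph{large-scale equivalence} if,
for some $L\geq1$, the balls $B(f(x),L)$ cover $Y$ and, for all
$x,x'\in X$,
\begin{gather*}
L^{-1}\dist(x,x')-L\leq\dist(f(x),f(x'))\leq L\dist(x,x')+L,\\
L^{-1}\leq\mu(B(f(x),1))\leq L.
\end{gather*}
\end{defn}

\begin{defn}
The space $Y$ has property (M) if, for some $C\geq 1$, every point of
$B(o,r+1)$ is within distance $C$ of $B(o,r)$, for all $o\in Y$ and
$r>0$. It is {\bf (IB)} if the family $\mathcal B$ of all its balls is
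asymptotically isoperimetric, and {\bf (NIB)} otherwise. A graph is
{\bf stably-(NIB)} if all the (M)-spaces large-scale equivalent to it
are (NIB).
\end{defn}

A graph has \emph{polynomial growth of degree $d$} if
$cr^d\leq|B(x,r)|\leq Cr^d$ for all $x$ and all $r\geq1$. Here and below,
$c$ and $C$ are positive constants which may change from line to line.

\subsection{Contents of the article}

In a group of polynomial growth, balls are asymptotically isoperimetric;
this follows from the isoperimetric inequality of \cite{CS1}, see
\cite[\S3.1]{T}. The main result of \cite{T} is that uniform polynomial
growth alone is not enough.

\begin{thm}[{Tessera \cite[\S4.2]{T}}]\label{tessera}
Let $d\geq2$ be an integer. Some graph of polynomial growth of degree $d$
has unbounded profile, is stably-(NIB), and has no asymptotically
isoperimetric family controlled by balls.
\end{thm}

Tessera places a sparse sequence of thin slabs in $\Z^d$ and removes most
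of the edges leaving them. To show that sets comparable to balls have
large boundary, he first establishes an isoperimetric inequality in the
complement of the slabs, from those of $\Z^d$ and of the complement of a
convex polyhedron. He then distinguishes cases according to the number of
slabs that the set meets, and to its radius compared with their
thickness. We know of no other proof.

Our idea is to remove edges at all places and all scales, but \emph{never
in the first coordinate direction}. A ball of radius $r$ then meets about
$r^{d-1}$ disjoint infinite paths, and a finite set containing the ball
must cut each of them. This observation replaces both the isoperimetric
inequalities and the case distinction. It also gives more: the boundary
estimate holds for every finite set containing a ball, whatever its
diameter, and the profile is determined up to constants.

Section~\ref{transfer} explains how to pass from a graph to an equivalent
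space. Theorem~\ref{tessera} is proved in Section~\ref{dyadic}, using only
Proposition~\ref{pull}. The last two sections are independent of
Section~\ref{dyadic}, and recover the three companion examples of
\cite[\S4.3, \S4.4, \S5]{T}. No outside result is used in any proof.

Let us indicate what is borrowed. Thin boxes with sparse openings, and
the use of a projection to count boundary points, come from \cite{T};
Tessera's slabs have the same ratio of exponents $(d-1)/(2d-1)$ as our
boxes. Proposition~\ref{pull} is a case of the invariance results of
\cite[\S2]{T}, which follow Kanai \cite{K} and Coulhon and Saloff-Coste
\cite{CS2}. Our way of keeping dyadic cubes connected resembles the
recursive spanning trees of the grid in \cite{AKPW}. Graphs defined by
$2$-adic rules appear in \cite{BH}, and self-similar graphs of uniform
polynomial growth with many disjoint paths leaving each ball appear in
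\cite{EL}, in both cases for other purposes. In the last two sections,
the shapes (a constricted room, a room which is a ball for only one of
two metrics, a row of equal rooms) are adapted from \cite{T}. The
simplification there is that Lemma~\ref{count}, a variant of the planar
Loomis--Whitney count \cite{LW}, replaces the Euclidean isoperimetric
inequalities.

\section{Isoperimetry at infinity: from a graph to an equivalent space}
\label{transfer}

\subsection{Boundaries and balls}

Let $f:X\to Y$ and $L$ be as in Definition~\ref{lse}. Each $y\in Y$ is
within $L$ of $f(X)$. So property $(DV)_{loc}$ and the bound on the
degrees of $X$ give, for each $s>0$, a constant $C_s$ such that
\begin{equation}\label{local}
C_s^{-1}\leq\mu(B(y,s))\leq C_s,\qquad |f^{-1}(B(y,s))|\leq C_s
\qquad(y\in Y).
\end{equation}

\begin{prop}\label{pull}
The following hold, with $C$ independent of $A,x,y,r$.
\begin{itemize}
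\item[(i)] $|\partial f^{-1}(A)|\leq C\mu(\partial A)$ for every
$A\subset Y$.
\item[(ii)] $I_Y\preceq I_X$.
\item[(iii)] If $y\in B(f(x),L)$ and $r\geq4L$, then
$$B(x,r/2L)\subset f^{-1}(B(y,r))\subset B(x,2Lr),\qquad
\mu(B(y,r))\leq C|B(x,2Lr)|.$$
\end{itemize}
\end{prop}

\bpr (i) Take an edge $\{x,x'\}$ with $f(x)\in A$ and $f(x')\notin A$.
Join $f(x)$ to $f(x')$ by a chain with steps $\leq b$, staying at bounded
distance from $f(x)$. If $z$ is its last point in $A$, then
$B(z,b)\subset\partial A$, because $h\geq2b$. By (\ref{local}), these
balls, one for each edge of $\partial f^{-1}(A)$, have measure $\geq c$
and bounded overlap.

(ii) Let $P\subset X$ be finite, and put $A=\bigcup_{x\in P}B(f(x),L)$.
By (\ref{local}), $c|P|\leq\mu(A)<\infty$. A point $y\in\partial A$ is
within $h+1+L$ of some $f(x)$ with $x\in P$, and of some $f(x')$ with
$x'\notin P$. A geodesic from $x$ to $x'$ has bounded length and contains
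an edge of $\partial P$, so $y$ is at bounded distance from the image of
that edge. Hence $\mu(\partial A)\leq C|\partial P|$.

(iii) If $\dist(x,x')<r/2L$, then $\dist(y,f(x'))<r/2+2L\leq r$. If
$B(f(x'),L)$ meets $B(y,r)$, then $\dist(x,x')<L(r+3L)\leq2Lr$. This
gives both inclusions, and shows that $B(y,r)$ is covered by
$|B(x,2Lr)|$ balls of radius $L$.\epr

\subsection{Property (M) and chains in a ball}

The next lemma is used only in Section~\ref{bounded}. It says that balls
satisfy a discrete form of John's condition \cite{J}; compare
\cite[\S2.2, \S4.3]{T}.

\begin{lem}\label{chain}
If $Y$ has property (M), there is $M\geq1$ such that each $y_0\in B(o,r)$
starts a chain $y_0,\dots,y_N$ with steps $\leq M$, with
$\dist(o,y_N)\leq1$, and with $B(y_i,i/2)\subset B(o,r)$ for all $i$.
\end{lem}

\bpr As long as $\dist(o,y_i)>1$, apply (M) with the radius
$\dist(o,y_i)-1/2$. It gives $y_{i+1}$ within $M=C+1$ of $y_i$, and closer
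to $o$ by more than $1/2$. The process stops, and
$\dist(o,y_i)<r-i/2$.\epr

\section{A stably-(NIB) graph with unbounded profile}\label{dyadic}

We prove the following sharper form of Theorem~\ref{tessera}.

\begin{thm}\label{main}
For each integer $d\geq2$, there is a graph $X$ of polynomial growth of
degree $d$ with the following properties.
\begin{itemize}
\item[(i)] Every finite set $P$ containing a ball of radius $r$ satisfies
$|\partial P|\geq(r/4d)^{d-1}$.
\item[(ii)] For $t\geq1$, we have
$c\,t^{\frac{d-1}{2d-1}}\leq I_X(t)\leq C\,t^{\frac{d-1}{2d-1}}$.
\item[(iii)] Let $Y$ be $X$, or any space large-scale equivalent to $X$,
and let $\A$ be a family of subsets of $Y$ controlled by balls. Then
$\mu(\partial A)\geq c\,\mu(A)^{\frac{d-1}{d}}$ for all $A\in\A$ of large
enough measure, and $\A$ is not asymptotically isoperimetric. In
particular, $X$ is stably-(NIB).
\end{itemize}
\end{thm}

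Let $\N=\{0,1,2,\dots\}$, let $e_1,\dots,e_d$ be the standard basis, and
let $\nu$ be the $2$-adic valuation, with $\nu(0)=\infty$. The vertex set
of $X$ is $\N^d$. A lattice edge $\{x-e_i,x\}$ of $\N^d$ is kept if and
only if
$$i=1\qquad\text{or}\qquad\nu(x_i)=\min_j\nu(x_j).$$
For $d=2$, this means that we keep all horizontal edges, and that we keep
the vertical edge below $(x_1,x_2)$ when the largest power of $2$
dividing $x_2$ also divides $x_1$.

A \emph{dyadic cube} of side $2^k$ is a set $v+\{0,\dots,2^k-1\}^d$ with
$v\in2^k\N^d$.

\begin{clai}\label{cube}
The graph $X$ is connected, and each ball $B(x,r)$ contains a dyadic cube
of side $\geq r/4d$.
\end{clai}

\bpr Let $Q$ be a dyadic cube of side $2^k$ and corner $v$, and let
$x\in Q\setminus\{v\}$. Choose $i$ minimizing $\nu(x_i)$, so that the
edge $\{x-e_i,x\}$ is kept. As $x\notin2^k\N^d$, we have $\nu(x_i)<k$.
Hence $x_i\neq v_i$ and $x-e_i\in Q$. Repeating this step, we reach $v$
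in fewer than $d2^k$ steps. So $Q$ has diameter $<2d2^k$, and $X$ is
connected.

If $r\geq2d$, take the dyadic cube containing $x$ whose side $2^k$ is
largest subject to $2d2^k\leq r$. If $r<2d$, take $\{x\}$.\epr

Since $X$ is a subgraph of $\Z^d$, it follows that
$$(r/4d)^d\leq|B(x,r)|\leq(3r)^d\qquad(r\geq1).$$
Thus $X$ has polynomial growth of degree $d$.

\medskip
\noindent{\bf Proof of (i).} By Claim~\ref{cube}, $P$ meets at least
$(r/4d)^{d-1}$ of the half-lines $\N\times\{w\}$, $w\in\N^{d-1}$. These
are disjoint infinite paths of $X$. As $P$ is finite, each one that meets
$P$ contains an edge of $\partial P$.\epr

\noindent{\bf Proof of (ii).} Consider the box
$$T_k=\{0,\dots,2^{kd}-1\}\times\{0,\dots,2^k-1\}^{d-1}.$$
It is left by $2^{k(d-1)}$ edges in the direction $e_1$. A lattice edge
$\{x-e_i,x\}$ leaving it with $i\geq2$ has $x_i=2^k$, so it is kept
exactly when $2^k$ divides all the coordinates of $x$. This allows
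$2^{k(d-1)}$ values for $x_1$, and forces $x_j=0$ for $j\neq1,i$. Hence
$$|T_k|=2^{k(2d-1)},\qquad|\partial T_k|=d\,2^{k(d-1)}.$$
Taking the least $k$ with $|T_k|\geq t$ gives the upper bound.

Conversely, let $P$ be finite and nonempty. Put $K=|\partial P|$ and
$r=5dK^{1/(d-1)}$. By (i), $P$ contains no ball of radius $r$. So $P$ is
covered by the balls of radius $r$ centered at the inner endpoints of its
$K$ boundary edges, and
$|P|\leq K(3r)^d=(15d)^dK^{\frac{2d-1}{d-1}}$.\epr

\noindent{\bf Proof of (iii).} Let $f:X\to Y$ be a large-scale
equivalence, and let $A\in\A$, with
$B(y,r)\subset A\subset B(y',\lambda r)$. If $\mu(A)$ is large enough,
then $r\geq4L$ by (\ref{local}). By Proposition~\ref{pull}(iii),
$\mu(A)\leq Cr^d$, and $f^{-1}(A)$ is a finite set containing a ball of
radius $r/2L$. Proposition~\ref{pull}(i) and assertion (i) now give
$$\mu(\partial A)\geq c\,r^{d-1}\geq c\,\mu(A)^{\frac{d-1}{d}}.$$
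So $I^{\downarrow}_{\A}(t)\geq c\,t^{\frac{d-1}{d}}$ for large $t$. On the
other hand, $I_Y(t)\leq C\,t^{\frac{d-1}{2d-1}}$ for $t\geq1$, by
Proposition~\ref{pull}(ii) and assertion (ii). The second exponent is
smaller than the first, so $I^{\downarrow}_{\A}\preceq I_Y$ fails.\epr

\section{Bounded profile and instability of (IB)}

\subsection{Rooms attached to a half-space}\label{rooms}

Fix $d\geq2$ and integers $1\leq m_n\leq\rho_n$, for $n\geq1$. All
intervals below are intervals of integers. Consider the half-space
$H=\Z^{d-1}\times\N$ and the \emph{rooms}
$$R_n=[c_n-\rho_n,c_n+\rho_n]\times[0,2\rho_n]^{d-2}\times[-2\rho_n-1,-1],$$
each with all its lattice edges. The integers $c_1<c_2<\cdots$ are chosen
so that the projections of $R_n$ and $R_{n+1}$ on the first axis are
separated by a gap of $10\rho_n$ integers. We obtain a graph $X$ by
joining $R_n$ to $H$ with $m_n$ edges, called \emph{doors}: they go from
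$(s,0,\dots,0,-1)$ to $(s,0,\dots,0,0)$, for $c_n\leq s<c_n+m_n$. Write
$$\ell_{n,j}=[c_n-\rho_n,c_n+\rho_n]\times\{(0,\dots,0,-j)\}
\qquad(1\leq j\leq2\rho_n+1).$$

In the \emph{slit} variant, we take $\rho_n=2^n$ and $m_n=1$. We then
delete the edges of $R_n$ between the hyperplanes $x_1=c_n$ and
$x_1=c_n+1$, except those of $\ell_{n,1},\dots,\ell_{n,n}$.

\begin{clai}
All these graphs have polynomial growth of degree $d$.
\end{clai}

\bpr The upper bound holds in any subgraph of $\Z^d$. Call a cube
\emph{intact} if $X$ contains all its lattice edges. A vertex of $R_n$
lies in an intact cube of $\rho_n^d$ vertices. It is also within
$2d\rho_n$ of $H$: go to $\ell_{n,1}$ keeping $x_1$ fixed, then follow
$\ell_{n,1}$ to a door.

Put $s=\lceil r/4d\rceil$. An intact cube of $s^d$ vertices has diameter
$<r/4$. If $\dist(x,H)\leq r/2$, then $B(x,r)$ contains such a cube in
$H$. Otherwise $x$ lies in a room with $\rho_n\geq s$, and $B(x,r)$
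contains such a cube through $x$.\epr

A \emph{row} is a connected component of the graph obtained by keeping
only the edges of $X$ parallel to $e_1$. A \emph{column} is a connected
component of the graph obtained by keeping only the other edges. A row
and a column have at most one common vertex. Say that a finite set $P$
\emph{occupies} $R_n$ if $P$ contains a row or a column which meets
$R_n$.

\begin{lem}\label{count}
Let $P\subset X$ be finite, and let $K$ be an integer with
$|\partial P|\leq K$.
\begin{itemize}
\item[(a)] At most $K^2$ vertices of $P$ lie outside the occupied rooms.
In particular, $|P\cap H|\leq K^2$.
\item[(b)] If $P$ occupies $R_n$ and $\rho_n>K$ (in the slit variant, if
moreover $n>K$), then $\ell_{n,j}\subset P$ for some $j\leq K+1$.
\item[(c)] Without slits, $P$ occupies no room with $m_n>K$.
\end{itemize}
\end{lem}

\bpr A row which meets $P$ without being contained in it has an edge in
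$\partial P$. So there are at most $K$ such rows, and likewise at most
$K$ such columns.

(a) Rows and columns meeting $H$ are infinite, hence not contained in
$P$. So each vertex in question is the intersection of one of these rows
with one of these columns.

(b) A row of $R_n$ meets at least $\rho_n>K$ columns. So in all cases $P$
contains a column meeting $R_n$. This column meets the $K+1$ rows
$\ell_{n,1},\dots,\ell_{n,K+1}$, and one of them is contained in $P$.

(c) Otherwise $P$ contains some $\ell_{n,j}$, by (b). Then it meets the
$m_n>K$ columns through the doors of $R_n$, all of which are
infinite.\epr

\subsection{A stably-(NIB) graph with bounded profile}\label{bounded}

\begin{thm}[{\cite[\S4.3]{T}}]
For each integer $d\geq2$, there is a stably-(NIB) graph of polynomial
growth of degree $d$ whose profile is bounded.
\end{thm}

\bpr Take the slit graph $X$. Its profile is bounded, since
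$|\partial R_n|=1$. Let $f:X\to Y$ be a large-scale equivalence to an
(M)-space. Then $I_Y$ is bounded, by Proposition~\ref{pull}(ii). It
suffices to show that balls $A=B(o,r)$ of $Y$ with bounded
$\mu(\partial A)$ have bounded measure. By Proposition~\ref{pull}, the
set $P=f^{-1}(A)$ is finite and $|\partial P|\leq K$, with $K$
independent of $o$ and $r$.

Suppose that $P$ occupies $R_n$, with $n>K$. Then $P$ contains some
$\ell_{n,j}$. Every path between the two ends of $\ell_{n,j}$ meets
$$\Sigma=\{(c_n,0,\dots,0,-i):\ 1\leq i\leq n\}.$$
Choose $x_*\in X$ with $o\in B(f(x_*),L)$. For one of the two ends, say
$p$, every path from $p$ to $x_*$ meets $\Sigma$. Note that
$\dist(p,\Sigma)\geq2^n$.

Apply Lemma~\ref{chain} to $y_0=f(p)$. Choose vertices $p_i$ with
$y_i\in B(f(p_i),L)$ and $p_0=p$. Consecutive terms of
$p_0,\dots,p_N,x_*$ are within $D=L(M+3L)$ of each other. Hence some
$p_i$ is within $D$ of $\Sigma$, and then $i\geq2^n/D-1$. If $n$ is large,
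Proposition~\ref{pull}(iii) applied to $B(y_i,i/2)\subset A$ shows that
$P$ contains $B(p_i,i/4L)$. Since $\dist(p_i,H)\leq D+n$,
Lemma~\ref{count}(a) gives
$$K^2\geq|P\cap H|\geq\frac{2^n/D-1}{4L}-D-n.$$
So $n$ is bounded independently of $o$ and $r$. By Lemma~\ref{count}(a),
$|P|$ is bounded too. Proposition~\ref{pull}(iii) then bounds $r$, and
(\ref{local}) bounds $\mu(A)$.\epr

\subsection{Property (IB) is not invariant under quasi-isometry}

\begin{thm}[{\cite[\S4.4]{T}}]
For each integer $d\geq2$, there are bi-Lipschitz equivalent graphs $X$
and $X'$ of polynomial growth of degree $d$ such that $X'$ is (IB) and
$X$ is (NIB). Their profiles can be chosen bounded, or unbounded.
\end{thm}

\bpr Take $X$ without slits and with $\rho_n=2^n$. Choose either $m_n=1$
and $g(t)=1$, or $m_n=n$ and $g(t)=\log(2+t)$. To get $X'$, join any two
vertices of a same room which are at $\ell^\infty$-distance $1$. The
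identity map is $d$-bi-Lipschitz.

In $X'$, the room $R_n$ is the ball of radius $\rho_n+1$ about its
center, and it has $m_n$ boundary edges. So the profile of $X'$
restricted to balls is at most $Cg$. We also have $I_{X'}\geq I_X\geq cg$.
This is clear if $g=1$. In the other case, Lemma~\ref{count}(a) and (c)
show that a nonempty finite $P\subset X$ with $K$ boundary edges has
$|P|\leq K^2+\sum_{n\leq K}|R_n|\leq C^K$. Thus both profiles are
comparable to $g$, and $X'$ is (IB).

Now let $P=B(x,r)$ be a ball of $X$, and let $K=|\partial P|$. Suppose
that $P$ occupies $R_n$, with $\rho_n>K$. Then $P$ contains some
$\ell_{n,j}$ with $j\leq K+1$. We claim that there are an end $p$ of
$\ell_{n,j}$ and a vertex $z$ such that
$$\dist(z,H)\leq K+1,\qquad\dist(x,z)+\rho_n\leq\dist(x,p).$$
If $x\in R_n$, let $z$ be the midpoint of $\ell_{n,j}$ and $p$ an end
farthest from $x$; this works because distances within $R_n$ are
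$\ell^1$-distances. If $x\notin R_n$, let $p$ be the end with first
coordinate $c_n-\rho_n$, and let $z$ be the last vertex in $H$ of a
geodesic from $x$ to $p$; this works because $z_1\geq c_n$.

It follows that $B(z,\rho_n)\subset P$, whence
$K^2\geq|P\cap H|\geq\rho_n-K-1$. So every occupied room has
$2^n\leq3K^2$, and Lemma~\ref{count}(a) gives $|P|\leq CK^{2d}$.
Therefore $I^{\downarrow}_{\mathcal B}(t)\geq c\,t^{1/(2d)}$ in $X$, and
$X$ is (NIB).\epr

\section{Connected subsets need not be asymptotically isoperimetric}

As in \cite{T}, a set is \emph{connected} if it cannot be split into two
nonempty parts at distance $\geq10$ from each other. Let $\mathcal C$ be
the family of finite connected sets.

\begin{thm}[{\cite[\S5]{T}}]
For each integer $d\geq2$, there are a graph of polynomial growth of
degree $d$ and an increasing sequence of integers $(N_k)$ such that
$I(CN_k)=o(I^{\downarrow}_{\mathcal C}(N_k))$ for every constant $C$.
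\end{thm}

\bpr Put $M_k=(k!)^2$. Use the graph of Section~\ref{rooms} without
slits, with the rooms arranged in successive generations. Generation $k$
consists of $k$ rooms with $m_n=M_k$ and $\rho_n=M_{k+1}^2$. Let $V_k$ be
their common volume. We have $V_{k+1}\geq(k+1)V_k$, so
$\sum_{j<k}jV_j\leq V_k$ by induction. The union of the rooms of
generation $k$ shows that
$$I(kV_k)\leq kM_k.$$

Let $P\in\mathcal C$, and suppose that $K=|\partial P|<M_{k+1}$. By
Lemma~\ref{count}(c), $P$ occupies no room of generation $>k$. Moreover,
$P$ meets at most one room of generation $k$. Otherwise it would cross a
gap of $10M_{k+1}^2$ integers and, being connected, would have a vertex
above each block of $10$ consecutive integers of this gap. This would
give $|P\cap H|\geq M_{k+1}^2>K^2$, contrary to Lemma~\ref{count}(a).
The same lemma now yields
$$|P|\leq K^2+V_k+\sum_{j<k}jV_j<3V_k.$$
With $N_k=3V_k$, we conclude that
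$$I^{\downarrow}_{\mathcal C}(N_k)\geq M_{k+1}=(k+1)^2M_k\geq k\,I(kN_k/3),$$
which proves the theorem, since $I$ is nondecreasing.\epr

\end{document}
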